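\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\cak}{\mathcal{K}}
\newcommand{\can}{\mathcal{N}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\inn}{Inn}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\Ker}{Ker}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{hypothesis}[subsection]{Hypothesis}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\begin{document}
\title{Normal subgroups of free profinite groups of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_n$ be the free profinite group of finite rank $n\ge2$ and $F_\omega$ the one of countably infinite rank. We prove that every closed normal (resp.\ characteristic) subgroup of $F_\omega$ is isomorphic to a closed normal (resp.\ characteristic) subgroup of $F_n$. This answers Problem 6.32 of the Kourovka Notebook, posed by Mel'nikov in 1978. The result holds for free pro-$\Delta$ groups, where $\Delta$ is any set of finite simple groups. As a consequence, the classification of the normal subgroups of these groups up to isomorphism is completed in finite rank.
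\end{abstract}
\maketitle

\section{Introduction}

Let $\Delta$ be a non-empty set of finite simple groups, taken up to isomorphism. A $\Delta$-\emph{group} is a finite group whose composition factors all lie in $\Delta$. Let $F_n$ be the free pro-$\Delta$ group of finite rank $n\ge2$, and let $F_\omega$ be the one of countably infinite rank. When $\Delta$ consists of all finite simple groups, these are the free profinite groups. Subgroups of profinite groups are understood to be closed, and homomorphisms to be continuous.

For a pro-$\Delta$ group $N$ and $S\in\Delta$, let $S^{r_S(N)}$ be the largest quotient of $N$ which is a direct power of $S$. \textsc{Mel'nikov} \cite{me1} showed that a normal subgroup of infinite index in $F_n$ or $F_\omega$ is determined up to isomorphism by its \emph{rank function} $S\mapsto r_S(N)$. For $F_\omega$ he also found the functions which occur. They are the \emph{admissible} ones, that is, the functions
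$$f:\Delta\longrightarrow\{0,1,2,\dots,\aleph_0\}$$
which take only the values $0$ and $\aleph_0$ on groups of prime order. He then asked whether every normal subgroup of the free profinite group of countable rank is isomorphic to a normal subgroup of the free profinite group of a given finite rank $n>1$ \cite[Problem 6.32]{ko}. We know of no earlier solution. Our purpose is to answer the question for every $\Delta$, together with its analogue for characteristic subgroups.

\begin{theorem}\label{mainthm}
Let $\Delta$ be a non-empty set of finite simple groups and let $n\ge2$ be an integer. Every normal (resp.\ characteristic) subgroup of $F_\omega$ is isomorphic to a normal (resp.\ characteristic) subgroup of infinite index in $F_n$.
\end{theorem}

The open normal subgroups of $F_n$ are free, and their ranks are given by \textsc{Schreier}'s formula. So the following consequence completes the list of normal subgroups of $F_n$ up to isomorphism.

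\begin{corollary}\label{cor1}
The rank function gives a bijection between the isomorphism classes of normal subgroups of infinite index in $F_n$ and the admissible functions on $\Delta$. In particular, these isomorphism classes do not depend on $n$.
\end{corollary}

The difficulty in finite rank comes from the non-abelian simple groups. Every product $\prod_S S^{f(S)}$ is a quotient of $F_\omega$, whereas $F_n$ maps onto only finitely many powers of a given $S$. For instance, $A_5^{20}$ cannot be generated by two elements (\textsc{Hall} \cite{ha}). Further copies of $S$ must therefore be permuted non-trivially by $F_n$. If $\Delta=\{S\}$, each non-trivial orbit has length at least $m(S)$, the least index of a proper subgroup of $S$. Moreover, a copy of $S$ which serves to permute other copies cannot be counted together with them. We obtain exactly $r$ copies by writing $r$ in base $m(S)$ and placing each digit on its own level of an iterated wreath product.

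For the units digit we need $S^{m(S)}$ to be generated by two elements. This follows from theorems of \textsc{Lev} \cite{le} and of \textsc{Mar\'oti} and \textsc{Tamburini} \cite{mt}, which rest on the classification of finite simple groups. An input of this kind cannot be avoided: Theorem \ref{mainthm} implies in turn that $S^{m(S)-1}$ is generated by two elements.

Characteristic subgroups behave differently from normal ones, since $F_n$ may have characteristic subgroups of infinite index with no counterpart in $F_\omega$. We show that each such group occurs for only finitely many $n$ (Theorem \ref{charthm}).

Section 2 recalls \textsc{Mel'nikov}'s results and reduces the problem to one simple group at a time. The use of minimal normal supplements there is his idea. Section 3 introduces a family of wreath products, and Section 4 counts the solutions of the embedding problems which join its members. This way of counting goes back to \textsc{Hall} \cite{ha}, and was developed for groups with a unique minimal normal subgroup by \textsc{Dalla Volta} and \textsc{Lucchini} \cite{dl}. The existence of one solution is a case of a theorem of \textsc{Lucchini} and \textsc{Menegazzo} \cite{lm}. Finer estimates for iterated wreath products are due to \textsc{Bhattacharjee} \cite{bh} and \textsc{Quick} \cite{qu}. We need only a rough bound, and we prove it directly. Section 5 contains the proof of Theorem \ref{mainthm} and its consequences, and the Appendix shows that the generation bound we use is almost necessary.

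\section{Profinite group theory}

In this section we state the known results on normal subgroups of free pro-$\Delta$ groups in the form in which we use them. We then explain why it is enough to find a suitable product of simple groups as a normal subgroup of a \emph{quotient} of $F_n$.

\subsection{Rank functions}\label{ranks}
The class of $\Delta$-groups is closed under normal subgroups, quotients and extensions, hence under finite subdirect products. The group $F_n$ is the pro-$\Delta$ completion of the abstract free group of rank $n$. Thus these two groups have the same epimorphisms onto any $\Delta$-group.

Let $G$ be a second countable profinite group. Denote by $M(G)$ the intersection of its maximal open normal subgroups, and by $M_S(G)$ the intersection of those with quotient isomorphic to $S$. Then
$$G/M_S(G)\cong S^{r_S(G)}\qquad\text{and}\qquad G/M(G)\cong\prod_S S^{r_S(G)},$$
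where $r_S(G)\le\aleph_0$. We also recall that a normal subgroup of a direct product of non-abelian finite simple groups is the product of the factors which it contains (\emph{cf.} \cite[\S8.2]{rz}).

The next theorem is due to \textsc{Mel'nikov} \cite{me1,me2}. In \cite{rz}, item (1) is Corollary 8.6.4, item (2) follows from Theorems 8.5.2 and 8.5.4, item (3) from Theorem 8.6.11, item (4) from Theorems 8.10.2 and 8.10.3, and item (5) from Theorem 3.6.2.

\begin{theorem}\label{melnikov}
Let $\can$ consist of the normal subgroups of $F_\omega$ and the normal subgroups of infinite index in the groups $F_n$, $2\le n<\infty$.
\begin{enumerate}
\item The rank function of a member of $\can$ is admissible.
\item Two members of $\can$ with the same rank function are isomorphic.
\item Every admissible function is the rank function of a normal subgroup of $F_\omega$.
\item The rank functions of the characteristic subgroups of $F_\omega$ are exactly the functions $\Delta\to\{0,\aleph_0\}$.
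\item A normal subgroup of finite index $i$ in $F_n$ is isomorphic to $F_{1+i(n-1)}$.
\end{enumerate}
\end{theorem}

Most of our work goes into the following result, which is proved in Section 4.

\begin{theorem}\label{key}
Let $S\in\Delta$ and $1\le r\le\aleph_0$, with $r=\aleph_0$ if $S$ is abelian. For every $n\ge2$ there exist normal subgroups $K_S\le L_S$ of $F_n$ such that
\begin{enumerate}
\item $F_n/K_S$ is a pro-$\{S\}$ group;
\item $L_S/K_S\cong S^r$;
\item $L_S$ has infinite index in $F_n$.
\end{enumerate}
If $r=\aleph_0$, then $K_S$ and $L_S$ can be chosen characteristic in $F_n$.
\end{theorem}

\subsection{From a section to a subgroup}
The group $L_S$ will in general have many simple quotients besides those coming from $L_S/K_S$. The next lemma removes the unwanted ones.

\begin{lemma}\label{supplement}
Let $\Pi$ be a second countable profinite group and $\Gamma$ a group of automorphisms of $\Pi$ containing the inner ones. Let $K\le L$ be $\Gamma$-invariant subgroups such that $L/K$ is a direct product of finite simple groups. Then $L$ contains a $\Gamma$-invariant subgroup $N$ such that $NK=L$ and
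\begin{enumerate}
\item $r_S(N)=r_S(L/K)$ if $S$ is non-abelian;
\item $r_S(N)=0$ if $S$ is abelian and $r_S(L/K)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $\Gamma$-invariant subgroups $N\le L$ with $NK=L$. By compactness, the intersection of a chain of them still meets every coset of $K$ in $L$. So there is a minimal one, which we call $N$.

Write $N/M(N)=E\times\prod_pV_p$, where $E$ is a product of non-abelian simple groups and $V_p$ is a power of $\bbz/p\bbz$. Since $M(L/K)=1$, the map $N\to L/K$ induces an epimorphism $\eta:N/M(N)\to L/K$. Let $E_1$ be the product of the simple factors of $E$ which are not killed by $\eta$. Let $V$ be the product of those $V_p$ with $\eta(V_p)\ne1$. The group $E_1\times V$ is $\Gamma$-invariant and maps onto $L/K$. By the minimality of $N$ it is all of $N/M(N)$.

Hence $E\cap\Ker(\eta)$ contains no simple factor of $E$, and so it is trivial. It follows that $L/K\cong E\times\prod_p\eta(V_p)$, and that $V_p=1$ whenever $\eta(V_p)=1$. This proves (1) and (2).
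\end{proof}

\section{A family of wreath products}

\emph{Terminology.} An open normal subgroup $K$ of a profinite group $\Pi$ will be called \emph{monolithic} if $\Pi/K$ has a unique minimal normal subgroup and this subgroup is non-abelian. We then denote that minimal normal subgroup by $K^+/K$.

\begin{lemma}\label{mono}
Let $\Pi$ be a profinite group.
\begin{enumerate}
\item If a monolithic subgroup $K$ contains the intersection of a family of normal subgroups of $\Pi$, then it contains a member of the family.
\item Let $\cak$ be a finite set of monolithic subgroups, and let $L$ be a normal subgroup of $\Pi$ such that $LK=K^+$ for all $K\in\cak$. Then the natural map $L\to\prod_{K\in\cak}K^+/K$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $K$ is open, compactness allows us to assume that the family is finite, and induction that it consists of two subgroups $H$ and $H'$. If neither lies in $K$, both of their images in $\Pi/K$ contain the perfect group $K^+/K$. Then so does the image of $[H,H']\le H\cap H'$, a contradiction.

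(2) Fix $K\in\cak$. By hypothesis $K$ does not contain $L$. Nor does it contain another $K'\in\cak$, since it would then contain $(K')^+$ and hence $L$. By (1) it does not contain $H=L\cap\bigcap_{K'\ne K}K'$. Thus $H$ maps onto $K^+/K$, and it maps trivially to the other factors.
\end{proof}

Taking $L=\Pi$ in (2) gives a familiar fact, which we also use for abstract groups by passing to a finite quotient: finitely many epimorphisms onto non-abelian finite simple groups, with distinct kernels, combine to an epimorphism onto the product.

\subsection{Description of the family}\label{family}
Let $S$ be a non-abelian finite simple group. Given a transitive permutation group $T$ on a finite set $X$, put $S\wr_XT=S^X\rtimes T$. Since $T$ is transitive, $S^X$ is a minimal normal subgroup. Since $T$ is faithful, $S^X$ has trivial centralizer. Hence $S^X$ is the only minimal normal subgroup. If $S$ acts transitively on a set $\Omega$ with more than one point, then $S\wr_XT$ acts faithfully and transitively on $X\times\Omega$. In this action the factor of $S^X$ indexed by $x$ moves only the points of $\{x\}\times\Omega$.

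Let $m=m(S)$ be the least index of a proper subgroup of $S$, and let $\Omega$ be the set of cosets of a subgroup of this index. The action of $S$ on $\Omega$ is primitive. Define permutation groups $T_j$ on $\Omega^j$ by
$$T_0=1,\qquad T_{j+1}=S\wr_{\Omega^j}T_j .$$
By induction, the only normal subgroups of $T_j$ are the kernels of the projections $T_j\to T_i$ with $0\le i\le j$.

For characteristic subgroups we need a second series. Choose a prime $p$ dividing $m$ and a maximal subgroup of $S$ containing a \textsc{Sylow} $p$-subgroup. Its cosets form a primitive $S$-set $\Omega'$ whose size $m'$ is prime to $p$, so that $m'\ne m$. For $j\ge1$ the group $T_j=S\wr_{\Omega^{j-1}}T_{j-1}$ also acts on $\Omega^{j-1}\times\Omega'$, and we put
$$W_j=S\wr_{\Omega^{j-1}\times\Omega'}T_j .$$

\begin{lemma}\label{notquot}
No $W_j$ is a quotient of any $T_i$.
\end{lemma}

\begin{proof}
Otherwise $W_j\cong T_l$ for some $l\ge1$. Factoring out the minimal normal subgroups gives $T_j\cong T_{l-1}$, so $l=j+1$. Comparing the orders of the minimal normal subgroups then gives $m^{j-1}m'=m^j$, which is false.
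\end{proof}

The following theorem contains all that the proof of Theorem \ref{mainthm} takes from the classification. Item (1) is proved in \cite{le} and item (2) in \cite{mt}.

\begin{theorem}\label{cfsg}
Let $S$ be a non-abelian finite simple group.
\begin{enumerate}
\item $S$ has a proper subgroup of order at least $\sqrt{|S|}$.
\item $S^h$ is generated by two elements for every positive integer $h\le\sqrt{|S|}$.
\end{enumerate}
In particular, $S^{m(S)}$ is generated by two elements.
\end{theorem}

\subsection{Explaining the strategy}
Suppose we have an epimorphism $F_2\to T_j$. We shall lift it to epimorphisms onto $T_{j+1}$ with at least $m$ different kernels. One lift is kept in order to continue the tower. Each of the other $m-1$ can contribute $m^j$ copies of $S$ to the rank, so level $j$ can carry any digit from $0$ to $m-1$. For $j=0$ the lifts are supplied by Theorem \ref{cfsg}, and for $j\ge1$ by the next section. The tower is continued beyond the last non-zero digit, which makes the index infinite.

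\section{Solving the embedding problems}

\begin{hypothesis}\label{hyp}
Until the end of the proof of Proposition \ref{count}, $S$ is a non-abelian finite simple group and $\Lambda$ is a primitive $S$-set with more than one point, so that $|\Lambda|\ge5$. We are given a transitive permutation group $T'$ on a finite non-empty set $Y$, and we let $T=S\wr_YT'$ act on $X=Y\times\Lambda$. Finally, $\Phi$ is the abstract free group of rank $2$ and $\psi:\Phi\to T$ is an epimorphism.
\end{hypothesis}

We consider the embedding problem
\begin{equation}\label{ep}
\xymatrix{ &\Phi \ar@{>>}[d]^{\psi}\\
S\wr_XT \ar@{>>}[r]^-{\alpha}&T,}
\end{equation}
where $\alpha$ is the projection. A \emph{proper solution} is an epimorphism $\lambda:\Phi\to S\wr_XT$ with $\alpha\circ\lambda=\psi$.

\medskip
\emph{Notation.} Put $d=|X|$ and $R=\Ker(\psi)$. The group $\Phi$ acts on $X$ and on $Y$ through $\psi$, on the left. Fix a point $x_0\in X$ and let $y_0$ be its image in $Y$. Let $U$ and $V$ be the stabilizers in $\Phi$ of $x_0$ and $y_0$. They are free groups of ranks $d+1$ and $|Y|+1$, and $R\le U\le V$.

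\begin{lemma}\label{block}
Every subgroup of $\Phi$ which properly contains $U$ contains $V$.
\end{lemma}

\begin{proof}
Let $U'$ be such a subgroup. The set $B=U'x_0$ is a block for the action of $T$, it has more than one point, and $U'=\{g\in\Phi:gx_0\in B\}$. It suffices to show that $B$ contains $Vx_0=\{y_0\}\times\Lambda$.

Let $S_0$ be the factor of $S^Y\le T$ indexed by $y_0$. If $B\subseteq\{y_0\}\times\Lambda$, then equality holds, because $S_0$ is primitive on this set. Otherwise $B$ has a point fixed by $S_0$. Then $S_0$ preserves $B$, and $B$ contains $S_0x_0=\{y_0\}\times\Lambda$.
\end{proof}

\begin{proposition}\label{count}
The proper solutions of (\ref{ep}) have at least $|S|$ different kernels.
\end{proposition}

\begin{proof}
Identify $S$ with $\inn(S)\le\aut(S)$. Call an epimorphism $\theta:U\to S$ \emph{good} if $\theta(R)\ne1$ and $\theta$ does not extend to a homomorphism $V\to\aut(S)$.

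\emph{Step 1: a good epimorphism gives a proper solution.}
For each $x\in X$ choose $t_x\in\Phi$ with $t_xx_0=x$, taking $t_{x_0}=1$. For $g\in\Phi$ define $f_g\in S^X$ by
$$f_g(x)=\theta\bigl(t_x^{-1}\,g\,t_{g^{-1}x}\bigr).$$
Then $f_{gh}(x)=f_g(x)f_h(g^{-1}x)$. Hence $\lambda_\theta(g)=(f_g,\psi(g))$ defines a homomorphism $\Phi\to S\wr_XT$ lifting $\psi$. We must show that $\lambda_\theta(R)=S^X$.

The group $\theta(R)$ is a non-trivial normal subgroup of $S$, so it equals $S$. Put $Q=R\cap\Ker(\theta)$. On $R$, the $x$-coordinate of $\lambda_\theta$ is the epimorphism $g\mapsto\theta(t_x^{-1}gt_x)$, whose kernel is $t_xQt_x^{-1}$. Suppose that two of these kernels coincide. Then the normalizer of $Q$ in $\Phi$ properly contains $U$, and by Lemma \ref{block} it contains $V$. The conjugation action of $V$ on $R/Q$, identified with $S$ by means of $\theta$, is then a homomorphism $V\to\aut(S)$ extending $\theta$. This is excluded. So the $d$ kernels are distinct, and $\lambda_\theta(R)=S^X$ by the remark following Lemma \ref{mono}.

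\emph{Step 2: there are many good epimorphisms.}
Put $a=|\aut(S)|$. The set of generating pairs of $S$ is non-empty by Theorem \ref{cfsg}, and $\aut(S)$ acts freely on it. Hence it has at least $a$ elements, and $a\le|S|^2$. Sending two members of a basis of $U$ to a generating pair and the others anywhere, we obtain at least $a|S|^{d-1}$ epimorphisms $U\to S$.

Suppose that the epimorphisms which are trivial on $R$ have $k$ different kernels. Then $S^k$ is a quotient of $U/R$, a group of order at most $d!$. So $k\le d^2$, and there are at most $ad^2$ such epimorphisms. The number of those which extend to $V$ is at most the number of homomorphisms $V\to\aut(S)$, which is $a^{|Y|+1}\le a|S|^{2|Y|}$.

Since $d\ge5|Y|$ and $|S|\ge60$, we have $2|Y|\le d-3$ and $d^2\le|S|^{d-3}$. So the number of good epimorphisms is at least
$$a|S|^{d-1}-2a|S|^{d-3}=a|S|^{d-3}\bigl(|S|^2-2\bigr).$$

\emph{Step 3: few of them give the same kernel.}
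A good $\theta$ is determined by $\theta_{|R}$. Indeed, $\theta(ugu^{-1})=\theta(u)\theta(g)\theta(u)^{-1}$ for $u\in U$ and $g\in R$, and $\theta(R)=S$ has trivial centre. If $\Ker(\lambda_\theta)=K$, then $\theta_{|R}$ factors through $R/K\cong S^d$, which has exactly $ad$ epimorphisms onto $S$. Therefore the number of kernels is at least
$$\frac{|S|^{d-3}}{d}\bigl(|S|^2-2\bigr)\ge|S|^2-2\ge|S|.\qedhere$$
\end{proof}

We now prove Theorem \ref{key}, in three cases.

\subsection{The case where $S$ is non-abelian and $r$ is finite}\label{finitecase}
We may assume that $n=2$, since we can take preimages under an epimorphism $F_n\to F_2$. With the notation of Subsection \ref{family}, write
$$r=\sum_{j\ge0}a_jm^j,\qquad0\le a_j\le m-1,$$
where almost all the $a_j$ are zero.

We construct epimorphisms $\psi_j:F_2\to T_j$ by induction, starting from the trivial map $\psi_0$, and we put $R_j=\Ker(\psi_j)$. Suppose that $\psi_j$ is given. Its lifts to epimorphisms $F_2\to T_{j+1}$ have at least $m$ different kernels. For $j=0$ this holds because $F_2$ maps onto $S^m$, by Theorem \ref{cfsg}. For $j\ge1$ it follows from Proposition \ref{count} with $Y=\Omega^{j-1}$ and $\Lambda=\Omega$, since $T_{j+1}$ is a $\Delta$-group and $F_2$ is the pro-$\Delta$ completion of $\Phi$. Let $\psi_{j+1}$ be one of these lifts. Let $\cak_j$ be a set of $a_j$ of the kernels, all different from $R_{j+1}$. Every $K\in\cak_j$ is monolithic, with
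$$F_2/K\cong T_{j+1},\qquad K^+=R_j,\qquad K^+/K\cong S^{m^j}.$$
The sets $\cak_j$ are pairwise disjoint, and their union $\cak$ is finite. Put
$$L_S=\bigcap_{j\ge0}R_j,\qquad K_S=L_S\cap\bigcap_{K\in\cak}K .$$
Then $L_S$ has infinite index. The group $F_2/K_S$ is pro-$\{S\}$, because $K_S$ is an intersection of open normal subgroups whose quotients are $\{S\}$-groups.

Let $K\in\cak_j$. We have $L_S\le R_j=K^+$. Suppose that $L_S\le K$. By Lemma \ref{mono}(1), $K$ contains some $R_i$. The description of the normal subgroups of $T_i$ shows that $K=R_l$ for some $l$, and comparing indices gives $l=j+1$. This contradicts the choice of $\cak_j$. Hence $L_SK=K^+$ for every $K\in\cak$, and Lemma \ref{mono}(2) yields
$$L_S/K_S\cong\prod_{j\ge0}\bigl(S^{m^j}\bigr)^{a_j}=S^r .$$

\subsection{The case where $S$ is non-abelian and $r=\aleph_0$}
The construction above shows that every $T_j$ is generated by two elements. So is every $W_j$, by Proposition \ref{count} with $Y=\Omega^{j-1}$ and $\Lambda=\Omega'$. Thus all these groups are quotients of $F_n$.

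Let $L_S$ be the intersection of \emph{all} the open normal subgroups of $F_n$ whose quotient is isomorphic to some $T_i$, and let $K_S=M_S(L_S)$. Both subgroups are characteristic, $L_S$ has infinite index, and $F_n/K_S$ is a pro-$\{S\}$ group. It remains to see that $L_S/K_S$ is infinite.

Given $j\ge1$, choose an open normal subgroup $K$ with $F_n/K\cong W_j$. It is monolithic and $F_n/K^+\cong T_j$, so $L_S\le K^+$. If $L_S$ were contained in $K$, then by Lemma \ref{mono}(1) the group $W_j$ would be a quotient of some $T_i$, contrary to Lemma \ref{notquot}. So $L_S$ maps onto $K^+/K\cong S^{m^{j-1}m'}$. As $j$ is arbitrary, $r_S(L_S)=\aleph_0$.

\subsection{The case where $S$ has prime order $p$}
Let $L_S$ be the kernel of the map from $F_n$ onto its maximal abelian pro-$p$ quotient $\bbz_p^n$, and let $K_S=M_S(L_S)$. These subgroups are characteristic, $L_S$ has infinite index, and $F_n/K_S$ is a pro-$p$ group. For every $j\ge1$ the regular wreath product $(\bbz/p\bbz)\wr(\bbz/p^j\bbz)$ is a quotient of $F_n$. The image of $L_S$ in it is the commutator subgroup, which is elementary abelian of rank $p^j-1$. Hence $r_S(L_S)=\aleph_0$. This completes the proof of Theorem \ref{key}. \hfill$\square$

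\section{Proof of Theorem \ref{mainthm} and group theoretic consequences}

We first put the different simple groups together. Then we determine which groups occur as characteristic subgroups in every finite rank.

\begin{theorem}\label{realize}
Let $f$ be an admissible function on $\Delta$ and let $n\ge2$. Then $F_n$ has a normal subgroup $N$ of infinite index with rank function $f$. If $f$ takes only the values $0$ and $\aleph_0$, then $N$ can be chosen characteristic.
\end{theorem}

\begin{proof}
The group $F_n$ is infinite by Theorem \ref{key}, so for $f=0$ we may take $N=1$. Suppose then that $\Sigma=\{S\in\Delta:f(S)\ne0\}$ is non-empty. For each $S\in\Sigma$, take $K_S\le L_S$ as in Theorem \ref{key} with $r=f(S)$, choosing them characteristic when $f(S)=\aleph_0$.

The natural map
$$F_n\longrightarrow\prod_{S\in\Sigma}F_n/K_S$$
is surjective. Indeed, finite quotients of different factors have no composition factor in common. By \textsc{Goursat}'s lemma and induction, $F_n$ maps onto any finite product of such quotients. So the image is dense, and it is closed.

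Put $K=\bigcap_{S\in\Sigma}K_S$ and $L=\bigcap_{S\in\Sigma}L_S$. Then $L$ has infinite index and
$$L/K\cong\prod_{S\in\Sigma}L_S/K_S\cong\prod_{S\in\Sigma}S^{f(S)} .$$
Let $\Gamma=\aut(F_n)$ if $f$ takes only the values $0$ and $\aleph_0$, and let $\Gamma=\inn(F_n)$ otherwise. Lemma \ref{supplement} gives a $\Gamma$-invariant subgroup $N\le L$ with $r_S(N)=f(S)$ whenever $S$ is non-abelian or $f(S)=0$. For the remaining $S$ we have $f(S)=\aleph_0$, and then $r_S(N)=\aleph_0$ because $N$ maps onto $L/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} and Corollary \ref{cor1}]
Let $H$ be a normal subgroup of $F_\omega$. By items (1) and (4) of Theorem \ref{melnikov}, its rank function is admissible, and takes only the values $0$ and $\aleph_0$ if $H$ is characteristic. Theorem \ref{realize} provides a normal (resp.\ characteristic) subgroup $N$ of infinite index in $F_n$ with the same rank function. By item (2), $N\cong H$.

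The map in Corollary \ref{cor1} is well defined and injective by items (1) and (2) of Theorem \ref{melnikov}. It is surjective by Theorem \ref{realize}.
\end{proof}

For normal subgroups, the converse of Theorem \ref{mainthm} is contained in items (1)--(3) of Theorem \ref{melnikov}. For characteristic subgroups the converse can fail for a fixed $n$ (Example \ref{exchar}), but it holds in the following form.

\begin{theorem}\label{charthm}
For a profinite group $G$ the following conditions are equivalent.
\begin{enumerate}
\item $G$ is isomorphic to a characteristic subgroup of $F_\omega$.
\item $G$ is isomorphic to a characteristic subgroup of $F_n$ for every $n\ge2$.
\item $G$ is isomorphic to a characteristic subgroup of $F_n$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Theorem \ref{mainthm}, we only have to prove that (3) implies (1). For a fixed $S\in\Delta$, the number of epimorphisms $F_k\to S$ increases strictly with $k\ge2$. So the groups $F_k$ are pairwise non-isomorphic. By Theorem \ref{melnikov}(5), $G$ is therefore isomorphic to an open normal subgroup of $F_n$ for only finitely many $n$. Hence for arbitrarily large $n$ it is isomorphic to a characteristic subgroup $N$ of infinite index in $F_n$. By items (1), (2) and (4) of Theorem \ref{melnikov}, it suffices to exclude the possibility that $r=r_S(G)$ is finite and non-zero for some non-abelian $S$.

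Suppose that it is. Let $A$ be a minimal normal subgroup of $F_n/M_S(N)$ contained in $N/M_S(N)\cong S^r$. It is a direct factor of $S^r$. Let $K$ be the kernel of the conjugation action of $F_n$ on $A$, and put $W=F_n/K$. Then $\inn(A)\le W\le\aut(A)$, the subgroup $K$ is monolithic, and $NK=K^+$.

Choose an integer $c\ge\log_2|\aut(S^r)|$, independently of $n$. Since $|W|\le2^c$, the group $W$ has a generating $c$-tuple, and hence at least $|\aut(W)|$ of them. For $n\ge c$ there are thus at least $|\aut(W)|\,|W|^{n-c}$ epimorphisms $F_n\to W$, and they have at least $|W|^{n-c}$ different kernels.

Any two epimorphisms $\beta,\beta':F_n\to W$ differ by an automorphism of $F_n$. To see this, let $x_1,\dots,x_n$ be a basis. By \textsc{Gasch\"utz}'s lemma \cite[Proposition 2.5.4]{rz}, there are generators $y_1,\dots,y_n$ of $F_n$ with $\beta(y_i)=\beta'(x_i)$. The epimorphism $x_i\mapsto y_i$ is an automorphism, because finitely generated profinite groups are Hopfian.

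Since $N$ is characteristic, it follows that $NK'=(K')^+$ for the kernel $K'$ of every epimorphism $F_n\to W$. Lemma \ref{mono}(2) now gives $r\ge|W|^{n-c}\ge60^{n-c}$, which is false for large $n$.
\end{proof}

We end this section with two examples. Both use \textsc{Hall}'s result \cite{ha} that the free group of rank $2$ has exactly $19$ normal subgroups with quotient $A_5$.

\begin{example}\label{exchar}
Let $\Delta$ consist of all finite simple groups. Apply Lemma \ref{supplement} with $L=F_2$, $K=M_{A_5}(F_2)$ and $\Gamma=\aut(F_2)$. We obtain a characteristic subgroup $N$ of $F_2$ with $N/M(N)\cong A_5^{19}$. It has no quotient of order $2$, so it has infinite index. By Theorem \ref{melnikov}(4), it is not isomorphic to a characteristic subgroup of $F_\omega$.
\end{example}

\begin{example}
Let $\Delta=\{A_5\}$, so that $m=5$. By Corollary \ref{cor1}, for each $r=0,1,\dots,\aleph_0$ the group $F_2$ has, up to isomorphism, exactly one normal subgroup $N_r$ of infinite index with $r_{A_5}(N_r)=r$. For $r=19=4+3\cdot5$, the construction of Subsection \ref{finitecase} uses four chief factors $A_5$ and three chief factors $A_5^5$. The group $N_{19}$ has the same rank function as $F_2$ itself. It could not have been obtained from the nineteen quotients $A_5$ of $F_2$, since the only normal subgroup which maps onto all of them is $F_2$.
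\end{example}

\section{Appendix}

We show here that the consequence of the classification which we have used is almost forced by the result. Let $S$ be a non-abelian finite simple group and let $\Delta=\{S\}$. If $S$ were not generated by two elements, then $F_2$ would be trivial. So Theorem \ref{mainthm} contains the statement that every finite simple group is generated by two elements. The next proposition goes further. Its proof uses the solvability of $\out(S)$.

\begin{proposition}
Let $\Delta=\{S\}$ with $S$ non-abelian. If $F_2$ has a normal subgroup $N$ with $r_S(N)=r<m(S)$, then $S^r$ is generated by two elements.
\end{proposition}

\begin{proof}
The group $F_2$ permutes the $r$ simple factors of $N/M_S(N)$, and the resulting permutation group is a $\Delta$-group. If it were non-trivial, it would have a subnormal subgroup isomorphic to $S$. Then $S$ would act faithfully on fewer than $m(S)$ points, which is impossible.

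So conjugation defines a homomorphism $F_2\to\aut(S)^r$, whose image contains $\inn(S)^r$. The image of $F_2$ in $\out(S)^r$ is a solvable $\Delta$-group, hence it is trivial. Thus $F_2$ maps onto $S^r$.
\end{proof}

Taking $r=m(S)-1$, we see that Corollary \ref{cor1} requires $S^{m(S)-1}$ to be generated by two elements. Our proof uses one further copy of $S$, namely the one on which the tower is built.

\end{document}
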